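\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Erdos}{Erd\H{o}s}

\begin{document}

\title[Primitive sets and factorials]{Primitive sets and factorials:\\
a short proof of Erd\H{o}s Problem \#1196}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a set of integers primitive when none of its members is a multiple of
another. Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao showed that
$\sum_{a\in A}1/(a\log a)\le 1+O(1/\log x)$ for primitive $A\subset[x,\infty)$,
settling a conjecture of \Erdos{}, S\'ark\"ozy, and Szemer\'edi (\#1196). We
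prove this in under a page, with the explicit bound $1+4/\log x$, from
Legendre's formula for the power of a prime in a factorial. The proof needs no
Markov chain, no estimate for a sum over primes, and no zeta function.

The same counting step gives a short proof that every prime is \Erdos{}-strong,
and hence of the \Erdos{} primitive set conjecture (\#164).
\end{abstract}

\maketitle

\section{Introduction}

A set $A\subset\{2,3,4,\dots\}$ is \emph{primitive} if $a\nmid a'$ for all
distinct $a,a'\in A$. Examples are the primes and, more generally, the set
$\N_k$ of products of exactly $k\ge1$ primes, repetitions allowed. In 1935,
\Erdos{} \cite{erdos35} proved that the sum
\[
 f(A):=\sum_{a\in A}\frac1{a\log a}
\]
is at most an absolute constant for all such sets. The purpose of this note is
to give a simple proof of the following theorem. The whole proof is in
Section~\ref{1196-sec}.

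\begin{theorem}[\Erdos{}--S\'ark\"ozy--Szemer\'edi, \#1196]\label{main}
Let $x\ge2$. Every primitive set $A\subset[x,\infty)$ satisfies
\[
 f(A)\le 1+\frac4{\log x}.
\]
\end{theorem}

The bound $1+o(1)$ was conjectured in \cite{ess}; see also
\cite[Problem \#1196]{bloom}. Lichtman obtained $e^\gamma\pi/4+o(1)$ in
\cite{lichtman}. He had earlier shown that $f(\N_k)\to1$ \cite{almost}, so the
constant $1$ cannot be lowered. The conjecture was proved, with error term
$O(1/\log x)$, by Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao
\cite[Theorem 1.1]{chains}, starting from an argument produced by GPT-5.4 Pro.
Their paper records several proofs, which we compare with ours in
Section~\ref{comparison}.

As a second application, we reprove the following result in
Section~\ref{164-sec}.

\begin{theorem}[\Erdos{} primitive set conjecture, \#164]\label{strong}
Every prime $p$ is \Erdos{}-strong: if all members of a primitive set $A$ have
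least prime factor $p$, then $f(A)\le 1/(p\log p)$. Consequently
$f(A)\le f(\N_1)$ for every primitive set $A$.
\end{theorem}

\Erdos{}-strong primes were introduced by Lichtman and Pomerance \cite{LP}.
Lichtman \cite{lichtman} proved the second assertion, and the first for odd $p$.
The case $p=2$ is \cite[Theorem 1.4]{chains}. Our argument treats all primes
alike and involves no numerical work.

\subsection{Methods of proof}

Let $B$ be the set of proper divisors of members of $A$. We compare a product of
powers of the members of $A\cup B$ with a product of factorials indexed by $B$.
Legendre's formula shows at once that the first divides the second, and primes
play no further role. We then take logarithms and integrate in the one free
parameter. Each $a\in A$ contributes exactly $1/(a\log a)$, each $b\ge x$ in $B$
contributes exactly zero, and the $b<x$ account for the constant $1$.

Two ideas are borrowed. The first comes from \cite{chains}: one spreads $\log n$
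over the divisors $n/p^k$ and, as in \cite[\S10.1]{chains}, sums over the
divisors of members of $A$ so that the interior terms cancel. The second,
packaging prime powers into factorials, goes back to Chebyshev and Mertens; see
\cite[\S2.2]{MV}. Our contribution is to combine the two before making any
estimate, after which trivial bounds suffice.

\subsection{Notation}

The letter $p$ always denotes a prime, and $v_p(n)$ is the exponent of $p$ in
$n$. A \emph{proper} divisor of $n$ is a positive divisor other than $n$ itself.
Legendre's formula states that
$v_p(\lfloor z\rfloor!)=\sum_{k\ge1}\lfloor z/p^k\rfloor$ for real $z\ge0$; it
follows by counting the multiples of each $p^k$ up to $z$.

\section{Primitive sets of large numbers (\Erdos{} \#1196)}\label{1196-sec}

We prove Theorem~\ref{main}. Subsets of primitive sets are primitive, so we may
take $A$ to be finite. Let $B$ be the finite set of all proper divisors of
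members of $A$. Primitivity says precisely that $A$ and $B$ are disjoint.

\begin{lemma}\label{factorial}
For every real $y\ge1$,
\[
 \prod_{n\in A\cup B}n^{\lfloor y/n\rfloor}
 \qquad\text{divides}\qquad
 \prod_{b\in B}\lfloor y/b\rfloor!\,.
\]
\end{lemma}

\begin{proof}
By Legendre's formula, the exponent of $p$ on the right is
$\sum_{b\in B}\sum_{k\ge1}\lfloor y/(bp^k)\rfloor$. Each $n\in A\cup B$ has all
its proper divisors in $B$, so it occurs $v_p(n)$ times among the products
$bp^k$. The double sum is therefore at least
$\sum_{n\in A\cup B}v_p(n)\lfloor y/n\rfloor$, the exponent of $p$ on the left.
\end{proof}

Factors with $n>y$ or $b>y$ equal $1$. Take logarithms of the others, and use
$\lfloor z\rfloor\ge z-1$ and $\lfloor z\rfloor!\le z^z$ for $z\ge1$. As
$\sum_{n\le y}\log n\le y\log y$, we get
\[
 \sum_{\substack{n\in A\cup B\\ n\le y}}\frac yn\log n-y\log y
 \le\sum_{\substack{b\in B\\ b\le y}}\frac yb\log\frac yb .
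\]
Divide by $y$ and write $y=e^t$. Since $A$ and $B$ are disjoint, this becomes
\begin{equation}\label{key}
 \sum_{\substack{a\in A\\ \log a\le t}}\frac{\log a}a
 \le t+\sum_{\substack{b\in B\\ \log b\le t}}\frac{t-2\log b}b .
\end{equation}

Now multiply \eqref{key} by $2/t^3$ and integrate over $t\ge L:=\log x$. Each
$a\in A$ has $\log a\ge L$, so it contributes
$\frac{\log a}a\int_{\log a}^\infty 2t^{-3}\,dt=\frac1{a\log a}$. Each $b\in B$
contributes
\[
 \frac2b\int_T^\infty\frac{t-2\log b}{t^3}\,dt=\frac{2(T-\log b)}{bT^2},
 \qquad T:=\max(L,\log b),
\]
which is zero when $b\ge x$. The function $\log(x/v)/v$ is non-negative and
decreasing on $[1,x]$, so
\[
 f(A)\le\frac2L+\frac2{L^2}\sum_{1\le b<x}\frac{\log(x/b)}b
 \le\frac2L+\frac2{L^2}\left(L+\int_1^x\frac{\log(x/v)}v\,dv\right)
 =1+\frac4L .
\]
This proves Theorem~\ref{main}. \qed

\section{\Erdos{} Primitive Set Conjecture}\label{164-sec}

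Theorem~\ref{strong} leaves no room for a rounding error, so we repeat the count
in Lemma~\ref{factorial} with $n^{-s}$ in place of $\lfloor y/n\rfloor$.

\subsection{A differential inequality}

Given a set $\cQ$ of primes, let $\N(\cQ)$ consist of the positive integers with
no prime factor outside $\cQ$, and put $Z(s):=\sum_{n\in\N(\cQ)}n^{-s}$ for
$s>1$. Logarithmic differentiation of the Euler product gives
$-Z'(s)/Z(s)=\sum_{p\in\cQ}\sum_{k\ge1}p^{-ks}\log p$.

\begin{lemma}\label{smooth}
Every primitive set $A\subset\N(\cQ)$ satisfies
\[
 \sum_{a\in A}\int_1^\infty\frac{\log a}{a^sZ(s)}\,ds\le1 .
\]
\end{lemma}

\begin{proof}
Again take $A$ finite, define $B\subset\N(\cQ)$ as before, and set
$D(s):=\sum_{b\in B}b^{-s}$. For each $p$, every $n\in A\cup B$ occurs $v_p(n)$
times among the products $bp^k$. Hence
\[
 \sum_{a\in A}\frac{\log a}{a^s}-D'(s)
 =\sum_{n\in A\cup B}\frac{\log n}{n^s}
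 \le\sum_{b\in B}\sum_{p\in\cQ}\sum_{k\ge1}\frac{\log p}{(bp^k)^s}
 =-D(s)\frac{Z'(s)}{Z(s)} .
\]
By the quotient rule, this says that
\begin{equation}\label{diff}
 \sum_{a\in A}\frac{\log a}{a^sZ(s)}\le\frac{d}{ds}\,\frac{D(s)}{Z(s)} .
\end{equation}
Since $0\le D/Z\le1$, the lemma follows on integrating.
\end{proof}

When $\cQ$ contains every prime, Lemma~\ref{smooth} is the inequality proved
with an adjoint Markov chain in \cite[Remark 4.2]{chains}, and the integral is
the invariant weight credited in that paper to Sawin and Barreto. The
monotonicity of $D/\zeta$ for a divisor-closed set is, after passing to the
complement, the tool of Davenport and \Erdos{} \cite{DE} for sets of multiples.
Inequality \eqref{diff} sharpens it by retaining the terms that come from $A$.

\subsection{Conclusion of the argument}

Cutting the integers $n\ge m$ into blocks of length $m$ shows that, for any
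integer $m\ge2$ and any $s>1$,
\begin{equation}\label{blocks}
 \sum_{n\ge m}n^{-s}\le\sum_{j\ge1}m\,(jm)^{-s}=m^{1-s}\zeta(s).
\end{equation}
Fix a prime $p$, and let $\cQ$ be the set of primes that are at least $p$. The
products $nr$ with $1\le n<p$ and $r\in\N(\cQ)$ are distinct. Together with
\eqref{blocks}, this gives
\[
 \zeta(s)\ge Z(s)\sum_{n<p}n^{-s}\ge Z(s)\,(1-p^{1-s})\,\zeta(s),
\]
so $1/Z(s)\ge1-p^{1-s}$.

Suppose that all members of the primitive set $A$ have least prime factor $p$.
If $p\in A$, then $A=\{p\}$ and $f(A)=1/(p\log p)$. Otherwise
$A':=\{a/p:a\in A\}$ is a primitive subset of $\N(\cQ)$, and Lemma~\ref{smooth}
yields
\[
 1\ge\sum_{n\in A'}\int_1^\infty\frac{\log n}{n^s}\,(1-p^{1-s})\,ds
 =\sum_{n\in A'}\frac{\log p}{n\log(pn)}=(p\log p)\,f(A).
\]
Thus $p$ is \Erdos{}-strong. Sorting an arbitrary primitive set by least prime
factor and summing over $p$ completes the proof of Theorem~\ref{strong}. \qed

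\begin{remark}\label{second}
Lemma~\ref{smooth} also gives a second short proof of Theorem~\ref{main}. Take
$Z=\zeta$. The integral test gives $u\zeta(1+u)\le1+u\le e^u$ for $u>0$, so
\[
 1\ge\sum_{a\in A}\frac{\log a}a\int_0^\infty u\,(ea)^{-u}\,du
 =\sum_{a\in A}\frac1{a\log a}\left(1+\frac1{\log a}\right)^{-2}.
\]
Hence $f(A)\le(1+1/\log x)^2\le1+4/\log x$ when $A\subset[x,\infty)$ and
$x\ge2$.
\end{remark}

\section{Discussion}

\subsection{Comparison with earlier proofs}\label{comparison}

The proofs of the bound $1+O(1/\log x)$ recorded in \cite{chains} are of two
kinds.

The Markov chain proof \cite[\S4]{chains} and its shorter flow version
\cite[\S10.1]{chains} work with the weight $1/(n\log n)$. Both need Mertens'
estimate $\sum_{q\le z}\Lambda(q)/q=\log z+O(1)$, where $\Lambda$ is the von
Mangoldt function. Partial summation turns it into a uniform asymptotic for the
tails of $\sum_q\Lambda(q)/(q\log^2(nq))$ \cite[Lemma 3.3(i)]{chains}. The flow
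version, which is the closest to ours, applies that asymptotic at every vertex,
and again to the edges that cross $x$.

The other proofs \cite[Remark 4.2 and \S10.2]{chains} work with the weight
$\int_1^\infty n^{-s}\zeta(s)^{-1}\log n\,ds$. They construct a random
divisibility chain, identify the weight as the probability that the chain visits
$n$, and then estimate the weight from the behaviour of $\zeta$ near its pole.

Section~\ref{1196-sec} uses none of these estimates or constructions. Nor does
it reprove Mertens' estimate along the way: when $A$ is the set of primes up to
$y$, inequality \eqref{key} says only that
$\sum_{p\le y}(\log p)/p\le2\log y$. To obtain Mertens' estimate from Legendre's
formula one must remove the floors from the terms $\lfloor z/p^k\rfloor$, and
the usual proof does so with Chebyshev's upper bound for the primes. Here those
floors stay inside the factorials. The floors that we remove on the other side
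are indexed by distinct integers $n\le y$. Their total cost is the single term
$t$ in \eqref{key}, which integrates to $2/\log x$.

\subsection{A sharper error term}

We made no attempt to optimize the constant $4$. A few more lines recover from
\eqref{diff} the refinement due to Sothanaphan that is reported in
\cite[Remark 4.1]{chains}.

Let $A\subset[x,\infty)$ be finite and primitive, take $Z=\zeta$, and add to $B$
all positive integers below $x$. The enlarged set is still disjoint from $A$ and
contains every proper divisor of a member of $A\cup B$, so \eqref{diff} remains
valid. Put $F(u):=1-D(1+u)/\zeta(1+u)$. Then $F'\le0$ by \eqref{diff}, and
$0\le F(u)\le x^{-u}$ by \eqref{blocks} with $m=\lceil x\rceil$. Suppose that
$\alpha,\beta\ge0$ satisfy $u\zeta(1+u)\le1+\alpha u+\beta u^2$ for all $u>0$.
Multiplying \eqref{diff} at $s=1+u$ by $u\zeta(1+u)$ and integrating by parts,
we obtain
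\begin{align*}
 f(A)&\le-\int_0^\infty(1+\alpha u+\beta u^2)F'(u)\,du\\
 &\le1+\int_0^\infty(\alpha+2\beta u)\,x^{-u}\,du
 =1+\frac\alpha{\log x}+\frac{2\beta}{\log^2x}.
\end{align*}
The choice $(\alpha,\beta)=(1,0)$ gives $f(A)\le1+1/\log x$. Since
$u\zeta(1+u)=1+\gamma u+O(u^2)$, with $\gamma$ Euler's constant, we may also
take $\alpha=\gamma$ and $\beta$ an absolute constant. This gives Sothanaphan's
bound $1+\gamma/\log x+O(1/\log^2x)$. Both bounds pass to infinite $A$ as
before.

\section{Acknowledgments and AI disclosure}

Apart from the explicit constants, the theorems above are due to the authors
cited; what this note offers is the proofs. Further variants of the arguments in
\cite{chains} have been discussed informally at \cite{bloom}, and no priority is
claimed over any that overlap with ours.

This note was written by an AI system. The proofs rely on no computer
calculation and have not been formalized.

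\end{document}
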